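\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Zee}{\mathcal{Z}}
\newcommand{\Rot}{\mathcal{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\vert #1\right\vert}
\newcommand{\Norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Lagrange's theorem by contraction]{A contraction proof of Lagrange's theorem for Iwasawa continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K50, 11J70, 20H10}
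\keywords{Iwasawa continued fractions, Lagrange's theorem, discrete groups, similarities}

\begin{document}

\begin{abstract}
Lukyanenko and Vandehey showed that, for a proper and discrete Iwasawa continued fraction (CF), the finite expansions belong exactly to the parabolic fixed points of the modular group, and the eventually periodic ones exactly to the loxodromic fixed points. We give a short proof that treats both cases at once. In a coordinate placing the current iterate at infinity, each step of the algorithm is a contracting similarity. The triangle inequality then shows that an element fixing the starting point has only finitely many conjugates along the expansion. The proof uses no geodesics, horoballs, finiteness of volume, or geometric finiteness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The regular continued fraction (CF) of a real number terminates when the number is rational and, by theorems of Euler and Lagrange, eventually repeats precisely when it is a quadratic irrational. These two classes of numbers are also the real fixed points of the parabolic and of the loxodromic elements of $SL(2,\Z)$. In that form the statements make sense in spaces with no ring structure. Lukyanenko and Vandehey \cite{LV} proved them for all proper and discrete Iwasawa CFs, a family introduced in \cite{LVergodic} that contains real, complex, three-dimensional, quaternionic, octonionic, and Heisenberg algorithms.

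In this paper, we derive their theorem from one contraction estimate. Definitions are given in \S\ref{sec:geometry}. Briefly, an Iwasawa CF consists of a space $\X$, a lattice $\Zee$ of isometries serving as digits, an inversion $\iota$, and a fundamental domain $K$ for $\Zee$. A step of the algorithm inverts a point of $K$ and returns it to $K$ by an element of $\Zee$. The CF is \emph{proper} if $K$ lies in a ball of radius less than $1$ about the origin, and \emph{discrete} if the modular group $\Mod=\langle\Zee,\iota\rangle$ is discrete.

\begin{thm}[{\cite[Theorem 1.1]{LV}}]
\label{thm:main}
For a proper and discrete Iwasawa CF $(\X,\Zee,\iota,K)$ and a point $x\in\X$:
\begin{enumerate}
\item the expansion of $x$ is finite if and only if some parabolic element of $\Mod$ fixes $x$, and this happens if and only if $x\in\Mod(\infty)$;
\item the expansion of $x$ is eventually periodic if and only if some loxodromic element of $\Mod$ fixes $x$.
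\end{enumerate}
\end{thm}

\begin{example}
\label{ex:nearest}
Taking $\X=\R$, $\Zee=\Z$, $\iota(x)=-1/x$, and $K=[-1/2,1/2)$ gives a nearest-integer CF with $\Mod=PSL(2,\Z)$. It is proper and discrete.
\end{example}

\subsection{The real case}
The whole method is visible in Example \ref{ex:nearest}.

\begin{proof}[Sketch of the proof for Example \ref{ex:nearest}]
Suppose $x\in K$ has an infinite expansion, with iterates $x_n=M_nx$, where $M_n\in\Mod$. At time $n$, describe a point $y$ by the coordinate $u=1/(x_n-y)$. The step $y\mapsto -1/y-a_{n+1}$, read from the $n$th coordinate to the next, is
\[
\sigma_n(u)=x_n^2u-x_n .
\]
The digit has disappeared, and what remains is an affine contraction.

Let $g\in\Mod$ be a non-identity element fixing $x$. Then $g_n=M_ngM_n^{-1}$ fixes $x_n$, so in the $n$th coordinate it is an affine map $u\mapsto\lambda u+c_n$. Consecutive maps are conjugate by $\sigma_n$. Hence $\lambda$ is independent of $n$, and
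\[
c_{n+1}=x_n^2c_n+(\lambda-1)x_n .
\]
As $\norm{x_n}\le 1/2$, the $c_n$ are bounded. So the integer matrices $g_n$ are bounded, and there are only finitely many of them. Each has at most two fixed points, so the sequence $x_n$ repeats.

Thus a parabolic or loxodromic fixed point has an expansion that is finite or eventually periodic. A finite expansion gives a parabolic element fixing $x$, since it carries $x$ to $\infty$. A period gives a loxodromic one, since the $\sigma_n$ contract. No point is fixed by elements of both types, and the theorem follows.
\end{proof}

\begin{remark}
\label{remark:comparison}
We compare this argument with earlier ones.
\begin{enumerate}
\item The only previous proof of Theorem \ref{thm:main} known to us is that of \cite{LV}, which treats the two parts separately. For parabolic points, it uses that $\Mod$ is a lattice, obtains an invariant family of disjoint horoballs from Bowditch's theory of geometric finiteness \cite{Bowditch}, and follows their heights. For loxodromic points, it selects times at which the two fixed points are far apart, shows that the axis then meets a fixed compact set, and slides a base point along the axis. Lemmas \ref{lemma:step} and \ref{lemma:finite} below replace both arguments. The idea of drawing finiteness from the discreteness of $\Mod$ is taken from \cite{LV}.
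\item Bounding the transforms of a quadratic form along the expansion goes back to Lagrange; see \cite{Northshield} for a short version and \cite{Dani,DS} for complex CFs. Closest to our plan is Panti \cite{Panti}, who shows that an integer matrix fixing a real number has finitely many conjugates along its expansion. His bound comes from positivity of matrix entries, which is not available here.
\item Over $\R$, the maps $\sigma_n$ are the fiber maps of a known model of the natural extension. Arnoux and Schmidt \cite{AS} use their contraction to construct invariant domains and measures. Lemma \ref{lemma:step} is a metric version of that formula, valid in every Iwasawa space.
\end{enumerate}
\end{remark}

\subsection{Organization}
We recall the setting in \S\ref{sec:geometry} and prove Theorem \ref{thm:main} in \S\ref{sec:proof}. In \S\ref{sec:folded}, we check that the proof also covers digit groups with fixed points, where rounding requires a choice.

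\section{Geometry of Iwasawa CFs}
\label{sec:geometry}

We use the framework of \cite{LVergodic,LV}. Let $k$ be the reals, the complex numbers, or the quaternions. The space $\X=k^N\times\Imag(k)$ is a group under
\[
(z,t)*(z',t')=(z+z',\,t+t'+2\Imag(\overline z\cdot z')),
\]
with identity $0$. It carries the gauge $\norm{(z,t)}=(\Norm{z}^4+\Norm{t}^2)^{1/4}$ and the left-invariant metric $d(p,q)=\norm{p^{-1}*q}$, whose closed balls are compact. For $k=\R$ this is Euclidean space. Write $\tau_p(q)=p*q$ for translations and $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$ for dilations.

The set $\hat\X=\X\cup\{\infty\}$ is the boundary of a hyperbolic space $\Hyp$, and $G=\Isom(\Hyp)$ acts on it. We need only two standard facts about this action; see \cite{CG,CDKR} and \cite[Ch.~II.10]{BH}.

First, the stabilizer $G_\infty$ consists of the maps $h=\tau_p\delta_\lambda O$. Here $p\in\X$, $\lambda>0$, and $O$ belongs to a compact group $\Rot$ of gauge-preserving automorphisms of $\X$, called rotations. Such an $h$ sends $0$ to $p$ and multiplies all distances by its \emph{ratio} $\lambda(h)=\lambda$. In particular, for all $\lambda,R>0$,
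\begin{equation}
\label{eq:compact}
S(\lambda,R)=\{h\in G_\infty:\lambda(h)=\lambda,\ \norm{h(0)}\le R\}\quad\text{is compact.}
\end{equation}

Second, $G$ contains the Kor\'anyi inversion. An \emph{inversion} $\iota$ is the Kor\'anyi inversion followed by a rotation. It interchanges $0$ and $\infty$, and for $p,q\in\X\setminus\{0\}$ it satisfies
\begin{equation}
\label{eq:inversion}
\norm{\iota p}=\frac1{\norm p},\qquad d(\iota p,\iota q)=\frac{d(p,q)}{\norm p\norm q}.
\end{equation}

An element of $G$ is \emph{parabolic} if it has exactly one fixed point in $\hat\X$. It is \emph{loxodromic} if it has exactly two, one attracting and one repelling. An element $h\in G_\infty$ is loxodromic if and only if $\lambda(h)\ne1$. Indeed, if $\lambda(h)\neq 1$, the contraction principle gives a fixed point in $\X$, so that $h$ is conjugate by a translation to some $\delta_\lambda O$. If $\lambda(h)=1$, no point of $\X$ attracts or repels.

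A discrete subgroup of $G$ is closed, so it meets each compact set in a finite set. This gives the following classical lemma (cf.\ \cite[\S5.1]{Beardon}).

\begin{lemma}
\label{lemma:exclusive}
In a discrete subgroup of $G$, a parabolic element $g$ and a loxodromic element $\ell$ have no common fixed point in $\hat\X$.
\end{lemma}

\begin{proof}
Suppose they do. After conjugating the group, and inverting $\ell$ if needed, the common point is $\infty$ and $\ell=\delta_\mu O$ with $\mu<1$. Since $g$ is parabolic, $g(0)\ne0$. For $n\geq0$, the element $\ell^ng\ell^{-n}$ has ratio $\lambda(g)$ and sends $0$ to a point of gauge $\mu^n\norm{g(0)}$. These elements are therefore distinct, and all lie in the compact set $S(\lambda(g),\norm{g(0)})$. This contradicts discreteness.
\end{proof}

To specify a CF, fix an inversion $\iota$, a discrete group $\Zee\subset G_\infty$ of isometries of $\X$, and a fundamental domain $K$. Thus each $p\in\X$ has a unique $[p]\in\Zee$ with $[p]^{-1}p\in K$. From now on the CF is proper and discrete:
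\[
r=\sup_{p\in K}\norm p<1,\qquad\text{and}\qquad \Mod=\langle\Zee,\iota\rangle\text{ is discrete in }G.
\]
The group $\Zee$ is infinite because $K$ is bounded. By uniqueness of $[p]$, its non-identity elements fix no point of $\X$, so they are parabolic. (Uniqueness is used nowhere else, and we remove it in \S\ref{sec:folded}.)

Given $x\in K$, put $x_0=x$ and $M_0=\id$. As long as $x_n\ne0$, define
\[
a_{n+1}=[\iota x_n],\qquad x_{n+1}=a_{n+1}^{-1}\iota x_n,\qquad M_{n+1}=a_{n+1}^{-1}\iota M_n .
\]
Then $M_n\in\Mod$ and $x_n=M_nx\in K$. The \emph{expansion} of $x$ is the sequence of digits $a_n$, and it is \emph{finite} if some $x_n$ is $0$. A general point $x\in\X$ is first replaced by $[x]^{-1}x$.

An infinite expansion is eventually periodic exactly when $x_m=x_n$ for some $m<n$. Such an equality clearly makes the digits repeat. Conversely, if $a_{m+i}=a_{n+i}$ for all $i\ge1$, then \eqref{eq:inversion} gives $d(x_m,x_n)\le r^{2i}d(x_{m+i},x_{n+i})\le 2r^{2i+1}$ for every $i$, so $x_m=x_n$.

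\section{Proof of the Main Theorem}
\label{sec:proof}

For $p\in\X$, let $J_p=\iota\tau_p^{-1}\in G$. This is the analog of the coordinate $u$ in the real case. It depends continuously on $p$, and by \eqref{eq:inversion},
\[
J_p(p)=\infty,\qquad J_p(\infty)=0,\qquad \norm{J_p(q)}=\frac1{d(p,q)}\quad\text{for }q\in\X\setminus\{p\}.
\]
Let $x\in K$ have an infinite expansion. In these coordinates, the step from $x_n$ to $x_{n+1}$ is
\[
\sigma_n=J_{x_{n+1}}\,(a_{n+1}^{-1}\iota)\,J_{x_n}^{-1}.
\]
We first show that it is a contraction which moves the origin a bounded distance.

\begin{lemma}
\label{lemma:step}
We have $\sigma_n\in G_\infty$, $\norm{\sigma_n(0)}=\norm{x_n}$, and $\lambda(\sigma_n)=\norm{x_n}^2$.
\end{lemma}

\begin{proof}
Write $a=a_{n+1}$. The map $a^{-1}\iota$ sends $x_n$, $0$, $\infty$ to $x_{n+1}$, $\infty$, $a^{-1}(0)$, respectively. Hence
\[
\sigma_n(\infty)=\infty,\qquad \sigma_n(J_{x_n}(0))=0,\qquad \sigma_n(0)=J_{x_{n+1}}(a^{-1}(0)).
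\]
Since $a$ is an isometry, $d(x_{n+1},a^{-1}(0))=d(\iota x_n,0)=1/\norm{x_n}$, and so $\norm{\sigma_n(0)}=\norm{x_n}$. The points $0$ and $J_{x_n}(0)$ are at distance $1/\norm{x_n}$, while their images $\sigma_n(0)$ and $0$ are at distance $\norm{x_n}$. The ratio is therefore $\norm{x_n}^2$.
\end{proof}

The next lemma applies to any element fixing $x$, whatever its type.

\begin{lemma}
\label{lemma:finite}
If $g\in\Mod$ fixes $x$, then the sequence $g_n=M_ngM_n^{-1}$ takes only finitely many values.
\end{lemma}

\begin{proof}
Since $g_n$ fixes $x_n$, the element $h_n=J_{x_n}g_nJ_{x_n}^{-1}$ lies in $G_\infty$. By construction, $h_{n+1}\sigma_n=\sigma_nh_n$, so all the $h_n$ have the same ratio $\lambda$. Apply the triangle inequality through the points $h_{n+1}\sigma_n(0)=\sigma_nh_n(0)$ and $\sigma_n(0)$. By Lemma \ref{lemma:step},
\begin{align*}
\norm{h_{n+1}(0)}
&\le d\bigl(h_{n+1}(0),h_{n+1}\sigma_n(0)\bigr)+d\bigl(\sigma_nh_n(0),\sigma_n(0)\bigr)+\norm{\sigma_n(0)}\\
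&\le \lambda r+r^2\norm{h_n(0)}+r .
\end{align*}
As $r<1$, induction gives
\[
\norm{h_n(0)}\le R:=\max\left\{\norm{h_0(0)},\ \frac{(1+\lambda)r}{1-r^2}\right\}\qquad\text{for all }n.
\]
Thus every $g_n$ lies in $\{J_p^{-1}hJ_p: p\in\overline K,\ h\in S(\lambda,R)\}$. This set is compact by \eqref{eq:compact}, so it contains only finitely many elements of $\Mod$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $x$ by $[x]^{-1}x$ affects none of the conditions, so assume $x\in K$.

If the expansion is finite, then $\iota M_nx=\infty$ for some $n$, so $x\in\Mod(\infty)$. Each point of $\Mod(\infty)$ is fixed by a parabolic element of $\Mod$, namely a conjugate of one in $\Zee$.

If the expansion is eventually periodic, choose $m<n$ with $x_m=x_n$. Then $M_m^{-1}M_n\in\Mod$ fixes $x$. It is conjugate to
\[
J_{x_n}M_nM_m^{-1}J_{x_m}^{-1}=\sigma_{n-1}\cdots\sigma_m,
\]
which has ratio less than $1$ by Lemma \ref{lemma:step}. So it is loxodromic.

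Conversely, let $x$ be fixed by a parabolic or loxodromic $g\in\Mod$. If the expansion is infinite, then each $x_n$ is a fixed point of $g_n$. By Lemma \ref{lemma:finite} there are finitely many $g_n$, and each has at most two fixed points, so the sequence $x_n$ repeats. The expansion is therefore finite or eventually periodic. By the two preceding paragraphs and Lemma \ref{lemma:exclusive}, it cannot be eventually periodic when $g$ is parabolic, and it cannot be finite when $g$ is loxodromic.
\end{proof}

\section{A note on folded CFs}
\label{sec:folded}

For the folded CFs of \cite{LVergodic}, the group $\Zee$ contains rotations or reflections. Then $[p]$ is not unique at their fixed points, and not every non-identity digit is parabolic. Assume only that $\Zee(K)=\X$, and fix any function $p\mapsto[p]\in\Zee$ with $[p]^{-1}p\in K$. The proof of Theorem \ref{thm:main} applies unchanged, provided that $\Zee$ has one parabolic element. This is a weak form of the Bieberbach--Auslander theorem \cite{Auslander}, and we prove it directly.

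\begin{lemma}
If $\Zee(K)=\X$, then some element of $\Zee$ fixes no point of $\X$, and is therefore parabolic.
\end{lemma}

\begin{proof}
Taking rotation parts, $\tau_pO\mapsto O$, defines a homomorphism $\rho:\Zee\to\Rot$. Let $F$ be the set of non-identity elements of $\Zee$ that fix a point of $K$. It lies in $S(1,2r)$, so it is finite. A non-trivial translation fixes no point of $\X$, so $\id\notin\rho(F)$. The union $E$ of the $\Rot$-conjugacy classes meeting $\rho(F)$ is thus a compact set not containing $\id$. Any non-identity element of $\Zee$ with a fixed point in $\X$ is conjugate in $\Zee$ to an element of $F$, so its rotation part lies in $E$.

Since $\Zee$ is infinite and $\Rot$ is compact, there are distinct $b_1,b_2,\ldots\in\Zee$ such that $\rho(b_j)$ converges. Then $\rho(b_j^{-1}b_{j+1})\to\id$. For large $j$, the non-identity element $b_j^{-1}b_{j+1}$ has rotation part outside $E$, so it fixes no point of $\X$.
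\end{proof}

\end{document}
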